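# The domain of mixing parameters in 3+n neutrino oscillations and the order of rotations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the domain of the mixing angles and Dirac phases for three active and $n$ sterile neutrinos, in vacuum and in matter. For three flavours the angles are known to range over the first quadrant and the phase over the full circle. For $n\ge 2$ the corresponding statement depends on the order in which the $3n$ active–sterile rotations are multiplied. We find a necessary and sufficient condition on this order, valid for every $n$, under which the usual domain describes all mixing matrices without double counting. When it holds, the parameters follow from an explicit recursion. When it fails, an open set of mixing matrices is counted at least twice, even at arbitrarily small sterile mixing. In the usual form of the mixing matrix, all but at most a fraction $6/[(n+1)(n+2)]$ of the orders also miss an open set of matrices, although every order reaches all matrices with $\sum|U_{\alpha s}|^2\le 1/9$.

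## 1 Introduction

Gluza and Zrałek [1] showed that three flavour oscillations, in vacuum and in matter, are described by angles $0\le\Theta_{ij}\le\pi/2$, a phase $0\le\delta<2\pi$ and ordered masses. Equivalent choices of parameters were studied further in [2,3]. De Gouvêa and Jenkins [4] extended the ranges to Majorana and sterile neutrinos, and a seesaw parametrization was treated in [5].

These arguments use field redefinitions to fold the angles into the first quadrant. They do not decide whether a given product of rotations reaches every mixing matrix, or reaches it only once. If the rotations are grouped column by column, as in [6,7], both properties follow from the classical factorization of unitary matrices [8]. The order is commonly regarded as a convention [7]. Here we determine, for any number of sterile neutrinos, exactly which orders of the active–sterile rotations have both properties.

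Let $N=3+n$. Indices $\alpha,\beta\in\{1,2,3\}$ are active and $s,t\in\{4,\dots,N\}$ are sterile. The rotation $R_{ab}$, $a<b$, acts in the $(a,b)$ plane as

$$
\begin{pmatrix} c&\sigma\\ -\sigma^*&c\end{pmatrix},\qquad c=\cos\Theta_{ab},\quad \sigma=\sin\Theta_{ab}\,e^{-i\delta_{ab}} . \tag{1}
$$

Put $V=R_{23}R_{13}R_{12}$, and let $W$ be the product of the $3n$ rotations $R_{\alpha s}$, each taken once, in some order. We write $\alpha s\prec\beta t$ if $R_{\alpha s}$ stands to the left of $R_{\beta t}$. We consider the usual form of the mixing matrix and its reverse,

$$
\text{(I)}\quad U=WV,\qquad\qquad \text{(II)}\quad U=VW . \tag{2}
$$

Only the first three rows $\mathcal U$ of $U$ are observable, so sterile–sterile rotations on the left are omitted. Two matrices $\mathcal U$ are called *equivalent* if they differ by rephasing rows and columns.

Choose $N-1$ of the pairs $ab$ occurring in $U$ that form a spanning tree on $\{1,\dots,N\}$, and set their phases to zero. For the $3n+3$ angles and the remaining $2n+1$ phases, the analogue of the domain of [1] is

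$$
0\le\Theta_{ab}\le\frac{\pi}{2},\qquad 0\le\delta_{ab}<2\pi . \tag{3}
$$

This domain is *complete* if every $3\times N$ matrix with orthonormal rows is equivalent to one obtained from it. It is *free of double counting* if different points with all $0<\Theta_{ab}<\pi/2$ give inequivalent matrices.

We call an order **crossed** if, for some $\alpha\ne\beta$ and $s\ne t$,

$$
\text{both } R_{\alpha s},\,R_{\beta t}\ \text{ stand to the left of both }\ R_{\alpha t},\,R_{\beta s}. \tag{4}
$$

**Theorem 1.** *Let $n$ be arbitrary and let $U$ have either form (2).*

*(a) If the order is not crossed, the domain (3) is complete and free of double counting.*

*(b) If the order is crossed, every matrix in some non-empty open set is represented by at least two points of (3). Such sets occur at arbitrarily small $|U_{\alpha s}|$.*

**Theorem 2.** *Let $U$ have the form (I).*

*(a) Suppose that no $R_{\alpha s}$ is both the rightmost rotation of $W$ with index $\alpha$ and the leftmost with index $s$. Then the domain (3) misses a non-empty open set of matrices.*

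*(b) For every order and every $n$, it reaches all matrices with $\sum_{\alpha,s}|U_{\alpha s}|^2\le 1/9$.*

For the column-by-column order, the recursion we use in form (I) is the known Schur parametrization of matrix contractions [9,10]. In form (II) it is the known construction of a Schubert cell one rotation at a time [11]. The new results are the criterion (4), its sufficiency and necessity for all $n$, and Theorem 2.

Section 2 reduces the problem, in vacuum and in matter, to a question about one $3\times n$ matrix. Uncrossed orders are treated in Section 3 and crossed orders in Section 4. Section 5 contains the conclusions.

## 2 Parameter space for oscillations in vacuum and in matter

The flavour evolution is generated by

$$
H(x)=\frac{1}{2E}\,U\,\mathrm{diag}(m_i^2)\,U^\dagger+\mathrm{diag}\big(v_e(x),v_\mu(x),v_\tau(x),0,\dots,0\big). \tag{5}
$$

If $U$ and $U'$ have equivalent active rows, then $U'=\mathrm{diag}(D,S)\,UD'$, with $D,D'$ diagonal unitary and $S\in U(n)$. The two Hamiltonians are conjugate by the constant matrix $\mathrm{diag}(D,S)$. All probabilities between active flavours therefore agree, for any density profile.

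Conversely, fix masses for which the differences $m_i^2-m_j^2$, $i\neq j$, are all distinct. The vacuum probabilities then determine each product $U_{\alpha i}^*U_{\beta i}U_{\alpha j}U_{\beta j}^*$ with $i\ne j$. If no entry of $\mathcal U$ vanishes, the products with $\alpha=\beta$ fix the moduli, and the others fix the phases up to rephasing. At such fixed masses, the theorems are thus also statements about probabilities.

We need two elementary facts. First, for a diagonal unitary $D=\mathrm{diag}(d_a)$,

$$
DR_{ab}(\sigma)D^\dagger=R_{ab}(d_a\sigma d_b^*). \tag{6}
$$

This changes no angle and lets us remove the phases on the tree. If no $\sigma$ vanishes, the remaining phases are then uniquely fixed. We may therefore work with all phases present and remove them at the end.

Second, a matrix $Q\in U(3)$ with $Q_{11}Q_{33}\neq0$ has a unique form $VD_3$, with all $|\sigma|<1$ and $D_3$ diagonal. Indeed, its third column gives $\sigma_{13}$, $\sigma_{23}$ and one phase, and the remaining $2\times2$ block gives the rest. By Eq. (6) it also has a unique form $D_3V$.

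Write the active rows of $W$ as $(A,C)$, where $A$ is $3\times3$, $C$ is $3\times n$ and $AA^\dagger+CC^\dagger=1$. Then

$$
\text{(I)}\quad \mathcal U=(AV,\,C),\qquad\qquad \text{(II)}\quad\mathcal U=VA\,(1,Z),\quad Z=A^{-1}C . \tag{7}
$$

Let $\Omega=\{|\sigma_{\alpha s}|<1\}$ be the set of parameters of $W$, and let $B=\{C:\ CC^\dagger<1\}$. Let $G$ stand for $C$ in form (I) and for $Z$ in form (II). Its *target* is $B$ in form (I) and $\mathbb C^{3\times n}$ in form (II).

**Lemma 1.** *(a) If $G$ maps $\Omega$ bijectively onto its target, the domain (3) is complete and free of double counting.*

*(b) Suppose that $G$ has two continuous inverse branches on an open subset of its target, with different angles and no vanishing $\sigma_{\alpha s}$. Then an open set of matrices $\mathcal U$ is counted at least twice.*

*Proof.* Let $\mathcal U=(X,Y)$ with $X$ invertible. Such matrices are dense.

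In form (I), take a point of $\Omega$ with $C=Y$. Then $XX^\dagger=AA^\dagger$, so $\mathcal U=(AQ,C)$ with a unique unitary $Q$. In form (II), take a point with $Z=X^{-1}Y$. Then $\mathcal U$ and $(A,C)$ have the same row space, so $\mathcal U=Q(A,C)$ with a unique unitary $Q$. At a fixed value of $G$, the matrix $Q$ ranges over all of $U(3)$.

Under the assumption of (a), a dense set of matrices $\mathcal U$ thus has a unique representation

$$
(AVD_3,\,C)\quad\text{or}\quad D_3V(A,C) \tag{8}
$$

with all $|\sigma|<1$. The set of matrices equivalent to those from (3) is compact, so the domain is complete. By Eq. (6), any rephasing of a matrix (8) is again of the form (8), with rephased parameters. Uniqueness then shows that equivalent matrices have parameters related by (6). They coincide once the phases on the tree are removed.

Under the assumption of (b), the two branches give two matrices $Q$. On a non-empty open set of $\mathcal U$ neither has a vanishing entry. We obtain two representations with all angles in $(0,\pi/2)$, and their angles differ. ∎

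## 3 Parameter space for uncrossed orders

### 3.1 The usual form

The angles cannot in general be read off in the order in which the rotations are multiplied. To find a suitable sequence, we draw arrows between pairs that share an index:

$$
\alpha s\to\alpha t\quad\text{if }\alpha s\prec\alpha t,\qquad\qquad \alpha s\to\beta s\quad\text{if }\beta s\prec\alpha s . \tag{9}
$$

**Lemma 2.** *For an uncrossed order the arrows form no closed loop.*

*Proof.* Suppose there is a loop, and take a shortest one. Two consecutive arrows of the same kind could be merged, so the kinds alternate:

$$
\alpha_1s_1\to\alpha_1s_2\to\alpha_2s_2\to\alpha_2s_3\to\dots\to\alpha_ks_1\to\alpha_1s_1,\qquad k\ge2 .
$$

Call the pairs $\alpha_is_{i+1}$ peaks, with $s_{k+1}=s_1$. Each peak stands to the right of its two neighbours in the loop. Number the loop so that $\alpha_1s_2$ is the leftmost peak.

Both $\alpha_1s_1$ and $\alpha_2s_2$ precede $\alpha_1s_2$. Since the order is uncrossed, $\alpha_2s_1$ must precede it too, and so $\alpha_2s_1$ precedes every peak. For $k=2$ this is impossible, because $\alpha_2s_1$ is itself a peak. For $k>2$ the arrows $\alpha_ks_1\to\alpha_2s_1\to\alpha_2s_3$ give a shorter loop. ∎

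We can therefore list the pairs as $e_1,\dots,e_{3n}$ with all arrows pointing forward. Put $E_k=\{e_k,\dots,e_{3n}\}$. Within $E_k$, the pair $e_k=\alpha s$ is the leftmost with index $\alpha$ and the rightmost with index $s$.

Let $W_k$ be the product that retains only the rotations in $E_k$. Then

$$
W_k=W_LR_{\alpha s}W_R,\qquad W_{k+1}=W_LW_R,
$$

where $W_L$ does not act on $\alpha$ and $W_R$ does not act on $s$. Denote the active–sterile blocks of $W_k$ and $W_{k+1}$ by $C$ and $C'$. For $\beta\ne\alpha$ and $t\ne s$ we have $C'_{\alpha s}=0$, $C'_{\alpha t}=(W_R)_{\alpha t}$ and $C'_{\beta s}=(W_L)_{\beta s}$. Multiplication gives

$$
C_{\alpha s}=\sigma,\qquad C_{\alpha t}=cC'_{\alpha t},\qquad C_{\beta s}=cC'_{\beta s},\qquad C_{\beta t}=C'_{\beta t}-\sigma^*C'_{\beta s}C'_{\alpha t}. \tag{10}
$$

For $|\sigma|<1$ these equations have the unique solution

$$
\sigma=C_{\alpha s},\qquad C'_{\alpha t}=\frac{C_{\alpha t}}{c},\qquad C'_{\beta s}=\frac{C_{\beta s}}{c},\qquad C'_{\beta t}=C_{\beta t}+\frac{\sigma^*}{c^2}\,C_{\beta s}C_{\alpha t}. \tag{11}
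$$

We now regard (10) and (11) as maps between arbitrary matrices with $C'_{\alpha s}=0$, and check two properties.

*The set $B$ is preserved.* For a row vector $x$ put $\eta=\sum_{\beta\ne\alpha}x_\beta C'_{\beta s}$. Let $x'$ agree with $x$ except for $x'_\alpha=cx_\alpha-\sigma^*\eta$. The map $x\mapsto x'$ is invertible. By (10), $xC$ and $x'C'$ agree except in component $s$, where they equal $\sigma x_\alpha+c\eta$ and $\eta$ respectively. Unitarity of (1) gives

$$
|x|^2-|xC|^2=|x'|^2-|x'C'|^2 .
$$

Hence $C\in B$ if and only if $C'\in B$.

*Zeros outside $E_k$ are preserved.* This is clear in row $\alpha$ and column $s$. Take another pair $\beta t\notin E_k$, and suppose that both $\alpha t$ and $\beta s$ lie in $E_k$. Then $\beta t$ and $\alpha s$ are both listed before these two pairs, so (9) gives

$$
\beta t\prec\beta s\prec\alpha s\prec\alpha t\prec\beta t ,
$$

which is impossible. At least one of $\alpha t,\beta s$ is thus outside $E_k$. The product terms in (10) and (11) therefore vanish at $\beta t$.

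Let $B_k$ consist of the matrices in $B$ that vanish outside $E_k$. We have shown that (10) is a bijection from $\{|\sigma|<1\}\times B_{k+1}$ onto $B_k$. Since $B_{3n+1}=\{0\}$ and $B_1=B$, the map $C$ takes $\Omega$ bijectively onto $B$. Lemma 1 gives Theorem 1(a) in form (I), and repeated use of Eq. (11) gives the parameters.

The recursion also gives the invariant measure. Each step (10) is triangular, with real Jacobian $c^{2h_{\alpha s}}$, where

$$
h_{\alpha s}=\#\{t:\ \alpha s\prec\alpha t\}+\#\{\beta:\ \beta s\prec\alpha s\}.
$$

A $p\times q$ corner of a Haar distributed $N\times N$ unitary matrix has density proportional to $\det(1-CC^\dagger)^{N-p-q}$ on $CC^\dagger<1$, provided $N\ge p+q$ [12]. Here the exponent is zero. For every uncrossed order the active–sterile parameters are therefore independent, with measure proportional to

$$
\prod_{\alpha,s}\sin\Theta_{\alpha s}\,\cos^{2h_{\alpha s}+1}\Theta_{\alpha s}\;d\Theta_{\alpha s}\,d\delta_{\alpha s}. \tag{12}
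$$

### 3.2 The reversed form

Here we build $W$ from left to right. Suppose that the product formed so far has invertible $A$, and that its $Z$ vanishes at all pairs not yet used. Appending $R_{\alpha s}$ gives

$$
(1,Z)R_{\alpha s}=T\,(1,\tilde Z).
$$

The matrix $T$ differs from the unit matrix only in column $\alpha$, where $T_{\alpha\alpha}=c$ and $T_{\beta\alpha}=-\sigma^*Z_{\beta s}$. Thus $\det T=c\ne0$, and for $\beta\neq\alpha$, $t\neq s$,

$$
\tilde Z_{\alpha s}=\frac{\sigma}{c},\qquad \tilde Z_{\alpha t}=\frac{Z_{\alpha t}}{c},\qquad \tilde Z_{\beta s}=\frac{Z_{\beta s}}{c},\qquad \tilde Z_{\beta t}=Z_{\beta t}+\frac{\sigma^*}{c}Z_{\beta s}Z_{\alpha t}. \tag{13}
$$

If $\beta t$ is still unused, then $\alpha t$ and $\beta s$ cannot both have been used, since the order would be crossed. The last term in (13) therefore vanishes at all unused pairs.

The map $\sigma\mapsto\sigma/c$ takes the unit disc bijectively onto $\mathbb C$, and (13) can be solved uniquely for $Z$. By induction, the first $k$ rotations parametrize bijectively all matrices supported on the first $k$ pairs. Taking $k=3n$ and using Lemma 1 completes the proof of Theorem 1(a).

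## 4 Parameter space for crossed orders

### 4.1 Double counting

Label the four rotations in (4) by $a=\alpha s$, $b=\beta t$, $p=\alpha t$ and $q=\beta s$. Let $\Omega_4\subset\Omega$ be the subset on which all other angles vanish. There, rows $\alpha,\beta$ and columns $\alpha,\beta,s,t$ of $W$ form the matrix

$$
\begin{pmatrix}
c_ac_p&-\sigma_a\sigma_q^*&\sigma_ac_q&c_a\sigma_p\\
-\sigma_b\sigma_p^*&c_bc_q&c_b\sigma_q&\sigma_bc_p
\end{pmatrix}. \tag{14}
$$

In form (I), the four phases are read directly from the last two columns. With $x=\sin^2\Theta$, the squared moduli in these columns are

$$
x_a(1-x_q),\qquad x_q(1-x_b),\qquad x_b(1-x_p),\qquad x_p(1-x_a).
$$

Their Jacobian with respect to $(x_a,x_q,x_b,x_p)$ is $\prod(1-x)-\prod x$.

Set all four angles equal to a small $\Theta>0$, and then all equal to $\pi/2-\Theta$, with the same phases. The two points give the same $C$, and the Jacobian is non-zero at both. Hence there is a diffeomorphism $\iota$ between their neighbourhoods in $\Omega_4$ that preserves $C$.

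In form (II), define $\iota$ explicitly by

$$
\begin{aligned}
(\Theta_a,\Theta_b,\Theta_p,\Theta_q)&\to\left(\tfrac\pi2-\Theta_b,\ \tfrac\pi2-\Theta_a,\ \tfrac\pi2-\Theta_p,\ \tfrac\pi2-\Theta_q\right),\\
(\delta_a,\delta_b,\delta_p,\delta_q)&\to(\delta_p+\delta_q-\delta_b+\pi,\ \delta_p+\delta_q-\delta_a+\pi,\ \delta_p+\pi,\ \delta_q+\pi).
\end{aligned} \tag{15}
$$

Substitution shows that this exchanges the two rows of (14) up to phases, so it preserves $Z$. It is the familiar freedom to permute the angles of a cosine–sine decomposition [13]. We again restrict $\iota$ to a neighbourhood of a point with small non-zero angles.

It remains to switch on the other rotations. Let $J$ be the real Jacobian of $G$ with respect to all $3n$ complex parameters. Its restriction to the connected set $\Omega_4$ is real analytic; in form (II) we first multiply it by a high power of $|\det A|^2$. It equals 1 at the origin, so its zeros are nowhere dense in $\Omega_4$.

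We can therefore choose $u$ in the domain of $\iota$ with $J(u)\neq0$ and $J(\iota u)\ne0$. The inverse function theorem gives two inverse branches of $G$ on a full neighbourhood of $G(u)$, with different angles. Remove the nowhere dense set on which some $\sigma_{\alpha s}$ vanishes on either branch, and apply Lemma 1(b). Since $u$ can be arbitrarily close to the origin, Theorem 1(b) follows.

### 4.2 Missing matrices

A simple 3+2 example in form (I) is

$$
W=R_{34}R_{35}R_{14}R_{25}R_{15}R_{24}.
$$

Its first two rows are given by (14), so for all values of the parameters

$$
|U_{e4}U_{e5}U_{\mu4}U_{\mu5}|=\frac1{16}\,|\sin2\Theta_{14}\sin2\Theta_{15}\sin2\Theta_{24}\sin2\Theta_{25}|\le\frac1{16}. \tag{16}
$$

Unitarity allows the value $1/4$. No enlargement of the range of the angles can repair this parametrization.

We now prove Theorem 2(a). Let $K$ be the closed box of the $6n$ angles and phases of $W$. The boundary $\partial B$ bounds a convex body in $\mathbb R^{6n}$, so it has positive $(6n-1)$-dimensional measure. Moreover, $C\in\partial B$ exactly when $\det A=0$. We show that the part of $\partial B$ reached from $K$ has measure zero.

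*Points with some $\Theta_{\alpha s}=\pi/2$.* Write $W=W_LR_{\alpha s}W_R$. Let $D_a$ multiply component $a$ by $e^{i\chi}$. At this angle $D_sR_{\alpha s}=R_{\alpha s}D_\alpha$, and hence

$$
D_sWD_\alpha^\dagger=(D_sW_LD_s^\dagger)\,R_{\alpha s}\,(D_\alpha W_RD_\alpha^\dagger). \tag{17}
$$

The left side has the same block $C$ as $W$. By assumption, $W_L$ contains a rotation with index $s$ or $W_R$ contains one with index $\alpha$. A suitable $\chi$ removes the phase of that rotation. The image of this face of $K$ is therefore a smooth image of a box of dimension $6n-2$.

*Points with all $\Theta_{\alpha s}<\pi/2$.* Number the rotations from the left. Let $d_k$ be $\det A$ for the product of rotations $k,\dots,3n$, and put $d_{3n+1}=1$. Rotation $k$ changes just one active row of the product to its right. Thus

$$
d_k=c_kd_{k+1}+\sigma_kb_k ,
$$

where $d_{k+1}$ and $b_k$ depend only on later rotations.

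If $d_1=0$, take the largest $k$ with $d_k=0$. Then $d_{k+1}\ne0$, so $b_k\neq0$ and $\sigma_k/c_k=-d_{k+1}/b_k$. The zeros of $\det A$ therefore lie on finitely many smooth graphs of dimension $6n-2$.

Both kinds of points have images of zero $(6n-1)$-dimensional measure, so some point of $\partial B$ is not reached. Since $C(K)$ is compact, a neighbourhood of this point is missed, and with it an open subset of $B$. By Eq. (6), $C(K)$ is invariant under rephasing. No matrix $\mathcal U$ whose sterile columns lie in this open subset is represented in (3), which proves Theorem 2(a).

### 4.3 Small mixing

To prove Theorem 2(b), regard $\sigma=(\sigma_{\alpha s})$ as a matrix and put $M_{\alpha s}=|\sigma_{\alpha s}|$. Expand $C_{\alpha s}$ according to the number of off-diagonal factors taken from (1).

The term with one such factor is $\sigma_{\alpha s}$ times some cosines from row $\alpha$ and column $s$. Since $1-\prod c\le\sum|\sigma|^2$, it differs from $\sigma_{\alpha s}$ by at most

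$$
M_{\alpha s}\Big(\sum_{t\ne s}M_{\alpha t}^2+\sum_{\beta\ne\alpha}M_{\beta s}^2\Big).
$$

The terms with three factors contribute at most $\sum_{\beta\neq\alpha,\,t\neq s}M_{\alpha t}M_{\beta t}M_{\beta s}$. These two bounds add up to at most $(MM^TM)_{\alpha s}$. The terms with $2k+1$ factors are bounded by $((MM^T)^kM)_{\alpha s}$. In the Frobenius norm, with $\rho=\|\sigma\|\le1/2$, we obtain

$$
\|C(\sigma)-\sigma\|\le\frac{\rho^3}{1-\rho^2}\le\frac16 . \tag{18}
$$

If $\|Y\|\le1/3$, the continuous map $\sigma\mapsto Y-[C(\sigma)-\sigma]$ sends the ball $\rho\le1/2$ into itself. Brouwer's theorem gives a fixed point, at which $C(\sigma)=Y$. As in Lemma 1, any $\mathcal U=(X,Y)$ then equals $(AQ,C)$ with $Q$ unitary. Every such $Q$ is $VD_3$ with angles in the closed first quadrant. This proves Theorem 2(b).

### 4.4 The number of admissible orders

For $n=1$ no order is crossed. For $n=2$, associate with each $\alpha$ the interval of positions between $R_{\alpha4}$ and $R_{\alpha5}$, oriented from the first of these to the second. The order is crossed exactly when two intersecting intervals have opposite orientations.

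Among the 15 pairings of six positions, 10 give one cluster of intersecting intervals, 4 give two clusters and 1 gives three. Each cluster has two allowed orientations. The number of uncrossed orders is therefore

$$
3!\,(10\cdot2+4\cdot4+8)=264
$$

out of 720. They include orders such as $R_{14}R_{15}R_{25}R_{35}R_{34}R_{24}$, which cannot be grouped by rows or by columns through commuting factors. In a random order, the relative orders on disjoint pairs of sterile indices are independent. For general $n$ the uncrossed fraction is thus at most $(11/30)^{\lfloor n/2\rfloor}$.

At most one rotation can be both rightmost in its active index and leftmost in its sterile index. Two of them, $\alpha s$ and $\beta t$, would give $\alpha t\prec\alpha s\prec\beta s\prec\beta t\prec\alpha t$. A given rotation has this property in a fraction $2\,(n-1)!/(n+2)!$ of the orders. Theorem 2(a) therefore applies to exactly the fraction

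$$
1-\frac{6}{(n+1)(n+2)} \tag{19}
$$

of all orders. This is one half for 3+2 mixing and 70% for 3+3 mixing.

## 5 Conclusions

We have proved that the domain of [1] extends to $3+n$ neutrinos, completely and without double counting, if and only if the order of the active–sterile rotations is uncrossed. The criterion is the same in vacuum and in matter, and for both positions of the three flavour block. For uncrossed orders the masses can be kept in increasing order, and Eqs. (11) and (13) give the parameters explicitly. The conventions of [6,7] are uncrossed, so analyses based on them are unaffected.

For a crossed order, a scan over the usual domain meets additional exact solutions, with several angles near $\pi/2$, even when the physical sterile mixing is tiny. In the usual form, a fraction of the orders that tends to one with growing $n$ also fails to reach an open set of mixing matrices. This cannot happen in the region $\sum|U_{\alpha s}|^2\le1/9$.

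Two questions are not settled here. Theorem 2(a) is only a sufficient condition for incompleteness, so we have not classified the crossed orders that still reach every matrix. We have also not treated products in which the three active rotations cannot be collected on one side of $W$.
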